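\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rk}{\operatorname{rk}_{\mathrm{AT}}}
\newcommand{\wid}{\operatorname{width}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tE}{\widetilde{E}}

\title[The AT($n$) hierarchy and injective factors]
{The AT($n$) hierarchy and the width of injective factors}
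\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37A35; Secondary 37A55, 46L36}
\keywords{approximate transitivity, rank one transformations, flow of weights,
Araki-Woods factors, tail boundary}

\begin{document}

\begin{abstract}
We show that the Giordano-Handelman hierarchy AT($n$) is strict at every level, by constructing
a mixing rank one transformation whose $n$-th power is AT($n$) but not AT($n-1$) for every $n\geq 2$.
It follows that for every $n$ there is an injective type III$_0$ factor generated by a martingale of
finite dimensional algebras with $n$ simple summands, and by none with fewer.
\end{abstract}

\maketitle

\section{Introduction}
Infinite tensor products of matrix algebras, studied systematically by Araki-Woods \cite{AW68}, are among
the most accessible type III factors.
In type III$_0$ they form only a part of the class of injective factors.
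By the work of Connes \cite{C76} and Krieger \cite{Kr76}, an injective type III$_0$ factor is determined by
its flow of weights \cite{CT77}, and Connes-Woods \cite{CW85} proved that it is an Araki-Woods factor exactly when
this flow is approximately transitive (AT for short).
In \cite{CW89} they went on to describe flows of weights as boundaries of time dependent matrix-valued random walks,
with the Araki-Woods factors corresponding to matrices of size one.
One is thus led to ask how large the matrices have to be for a given flow.

Giordano-Handelman \cite{GH08} introduced the properties
$$\mathrm{AT}=\mathrm{AT}(1)\Longrightarrow \mathrm{AT}(2)\Longrightarrow \mathrm{AT}(3)\Longrightarrow\cdots$$
to measure this size.
An action is AT($n$) if every finite family of positive integrable functions can be approximated by positive
combinations of translates of $n$ positive functions.
The first question about this hierarchy is whether its levels are distinct.
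An ergodic action of $\Z$ that is AT(2) but not AT was constructed in \cite{GH08}.
Dooley-Quas \cite{DQ05} and El Abdalaoui-Lema\'nczyk \cite{EL10} found zero entropy transformations that are not AT,
and Munteanu \cite{Mu14} gave one that is not AT($n$) for any $n$.
As far as we know, it has remained open for every $n\geq 2$ whether AT($n+1$) implies AT($n$).
The difficulty is to obtain a lower bound that matches the size of a given presentation.
Many natural candidates fail to have one: the Morse system is AT \cite{DQ05}, and so are many systems defined by
circulant matrices of arbitrary size (see \cite{H14}, \cite{GHM15}).

In this paper we show that all the levels are distinct, even for mixing probability-preserving transformations.
We construct a mixing rank one transformation $T$ such that every ergodic extension of $T$ with property AT($n$) is at
most $n$-to-one (Theorem \ref{main}).
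It follows that $T^n$ is AT($n$) but not AT($n-1$) for every $n\geq 2$ (Corollary \ref{powers}).
It also follows that no proper ergodic extension of $T$ is AT, and that a product of two rank one transformations can fail
all the properties AT($n$) (Corollary \ref{products}).
On the operator algebraic side, we obtain an Araki-Woods factor that contains, for every $n$, a subfactor of index $n$ which
is generated by a martingale of finite dimensional algebras with $n$ simple summands, but by no martingale with fewer summands,
whatever faithful normal state is used (Theorem \ref{factor}).

The transformation $T$ comes from Ornstein's method of random spacers \cite{O72}.
The use of a second moment to rule out approximate transitivity goes back to \cite{DQ05}, and was developed
in \cite{EL10} and \cite{Mu14}.
In the examples of those papers the second moment is controlled by a Lebesgue component in the spectrum.
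We replace the spectral information by a nonlinear estimate: once a uniformly small error is discarded,
the translates of the base of a tall tower satisfy Bessel's inequality with a constant arbitrarily close to one
(Proposition \ref{Bessel}).
It is the sharp constant that gives the exact value of $n$.

\section{Random spacers}
In this section, functions on $\Z$ are real-valued and finitely supported, and intervals are intervals of integers.
We write $*$ for convolution, $\delta_a$ for the unit mass at $a$, and $\check{c}(t)=c(-t)$.
A subset of $\Z$ is $h$-separated if any two of its points differ by at least $h$.

We begin with a single step of the construction.
Fix $h,d\in \N$ and $0<\gamma<1$.
For $r\in \N$, we put
$$H=h+d,\quad R=rH,\quad u=\frac{1}{d}1_{[0,d)},\quad p=\sum_{j=0}^{r-1}\delta_{jH}.$$
Let $\omega_0,\ldots,\omega_{r-1}$ be independent and uniformly distributed in $[0,d)$, and let
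$$C=\{jH+\omega_j;\;0\leq j<r\},\qquad
w=1_C-p*u=\sum_{j=0}^{r-1}\delta_{jH}*(\delta_{\omega_j}-u).$$
The set $C$ is $h$-separated, and both $1_C$ and $w$ are supported in $[0,R-h)$.
The summands of $w$ are independent, have expectation zero, and have disjoint supports.
In particular $\|w\|_\infty\leq 1$ and $\|w\|_1\leq 2r$.

\begin{lemma}\label{random} Let $q=\lfloor r^{1/20}\rfloor$.
With probability tending to one as $r\to\infty$, the following hold.
\begin{itemize}
\item[(1)] $\|w*\check{w}-r(\delta_0-u*\check{u})\|_\infty\leq r^{2/3}$.
\item[(2)] $\|1_C*1_{-C}-r\delta_0-(p*\check{p}-r\delta_0)*u*\check{u}\|_\infty\leq r^{2/3}$.
\item[(3)] If $s_1,\ldots,s_q,t_1,\ldots,t_q\in [0,2R)$ and the $q^2$ differences $s_j-t_i$ are distinct, then
for all signs $\epsilon_1,\ldots,\epsilon_q$ we have
$$\sum_{i,j=1}^q\epsilon_jw(s_j-t_i)<\frac{\gamma q^2}{2}.$$
\end{itemize}
\end{lemma}

\begin{proof} By independence, the expectation of $1_C*1_{-C}$ is $r\delta_0+(p*\check{p}-r\delta_0)*u*\check{u}$.
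Subtracting $p*\check{p}*u*\check{u}$, we see that the expectation of $w*\check{w}$ is $r(\delta_0-u*\check{u})$.
A change of one $\omega_j$ changes $w$ and $1_C$ by at most 2 in the $\ell^1$-norm, and so it changes each value of
$w*\check{w}$ and $1_C*1_{-C}$ by at most 4.
By the bounded differences inequality \cite{Mc89}, a given value deviates from its expectation by more than $r^{2/3}$
with probability at most $2\exp(-r^{1/3}/8)$.
Both functions vanish outside $(-R,R)$, and a union bound gives (1) and (2).

The sum in (3) has the form $\sum_a\chi(a)w(a)$, where $|\chi|\leq 1$ and $\chi$ is supported on $q^2$ points.
Hence it is a sum of at most $q^2$ independent centered random variables, each with values in an interval of length 2.
By Hoeffding's inequality, it is at least $\gamma q^2/2$ with probability at most $\exp(-\gamma^2q^2/8)$.
There are at most $(8R^2)^q=\exp(O(q\log r))$ choices of the points and signs, and (3) follows.
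\end{proof}

The next proposition says that convolution by $w$ has norm about $\sqrt{r}$ on $\ell^2(\Z)$, up to an error that is
a small fraction of the nearby mass.
Treating large and small coordinates separately is a familiar device for random matrices (see \cite{FKS89}),
and union bounds of the kind in (3) are standard for random Cayley graphs (see \cite{Gr05}).

\begin{proposition}\label{step} Assume that $r$ is sufficiently large in terms of $\gamma$, and that (1) and (3) of
Lemma \ref{random} hold.
Then for every $c$ there is a decomposition $c*w=y+e$ with
$$|y|\leq |c|*|w|,\qquad \|y\|_2^2\leq (1+\gamma)r\|c\|_2^2,\qquad |e|\leq \gamma\,|c|*1_{[-R,2R)}.$$
\end{proposition}

\begin{proof} We may assume $q\geq 4/\gamma$.
Put $L=q^4\leq r^{1/5}$.
For $b\in \Z$, let $I_b=[bR,(b+1)R)$ and $m_b=\|c1_{I_b}\|_1$.
We call a set sparse if it has at most $L$ points in each $I_b$.
Such a set has at most $3L$ points in any interval $(t-R,t+R)$.
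Let $c'$ be the restriction of $c$ to the sparse set
$$\bigcup_{b\in\Z}\{t\in I_b;\;|c(t)|>m_b/L\},$$
and let $c''=c-c'$.
We set
$$E_b=\{s\in\Z;\;|(c''1_{I_b})*w(s)|>\gamma m_b\}\subset I_b\cup I_{b+1}.$$

We claim that $|E_b|<q$.
By translation we may assume $b=0$.
Suppose that $E_0$ contains distinct points $s_1,\ldots,s_q$, so that $m_0>0$.
Let $\epsilon_j$ be the sign of $(c''1_{I_0})*w(s_j)$, and put $\chi(t)=\sum_j\epsilon_jw(s_j-t)$.
Then $|\chi|\leq q$.
With $A=\{t\in I_0;\;|\chi(t)|\geq \gamma q/2\}$, we have
$$\gamma qm_0<\sum_{t\in I_0}c''(t)\chi(t)\leq \frac{\gamma q}{2}m_0+|A|\,q\,\frac{m_0}{L},$$
and so $|A|>\gamma L/2\geq 2q^3$.
After reversing all the signs if necessary, there are more than $q^3$ points $t\in I_0$ with $\chi(t)\geq \gamma q/2$.
Among them we choose $t_1,\ldots,t_q$ one at a time so that $t_i-t_{i'}$ is never of the form $s_j-s_{j'}$ for $i\neq i'$.
This is possible because each chosen point excludes at most $q^2$ points.
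The differences $s_j-t_i$ are then distinct and $\sum_i\chi(t_i)\geq \gamma q^2/2$, contrary to (3).
The claim is proved, and hence $E=\bigcup_bE_b$ is sparse.

We define
$$y=c'*w+1_E\,(c''*w),\qquad e=1_{\Z\setminus E}\,(c''*w).$$
Clearly $|y|\leq |c|*|w|$.
If $s\in I_b\setminus E$, then $|e(s)|\leq \gamma(m_{b-1}+m_b)$, which gives the bound on $e$.

It remains to estimate $\|y\|_2$.
Put $\Gamma=(r+3Lr^{2/3})^{1/2}$.
The difference in (1) vanishes outside $(-R,R)$.
Thus for $\xi$ with sparse support, (1) and the Schur test give
\begin{align*}
\|\xi*w\|_2^2=\|\xi*\check{w}\|_2^2&=\sum_{t,t'}\xi(t)\xi(t')\,w*\check{w}(t-t')\\
&\leq r\big(\|\xi\|_2^2-\|\xi*u\|_2^2\big)+3Lr^{2/3}\|\xi\|_2^2\leq \Gamma^2\|\xi\|_2^2.
\end{align*}
In particular $\|c'*w\|_2\leq \Gamma\|c'\|_2$.
Taking $\xi$ supported in $E$ and using $\langle c''*w,\xi\rangle=\langle c'',\xi*\check{w}\rangle$, we also get
$\|1_E(c''*w)\|_2\leq \Gamma\|c''\|_2$.
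Finally, since both $E$ and the support of $c'$ are sparse, the Schur test gives $\|1_E(c'*w)\|_2\leq 3L\|c'\|_2$.
As $c'$ and $c''$ have disjoint supports,
$$\|y\|_2^2\leq \Gamma^2\|c'\|_2^2+\Gamma^2\|c''\|_2^2+6L\Gamma\|c'\|_2\|c''\|_2\leq (\Gamma^2+3L\Gamma)\|c\|_2^2.$$
Since $L\leq r^{1/5}$, the ratio $(\Gamma^2+3L\Gamma)/r$ tends to one as $r\to\infty$.
\end{proof}

We now iterate.
Let $h_0=h_1=1$.
Given $h_{k-1}$ and $h_k$ with $k\geq 1$, we apply the above with $h=h_k$ and with
$$d=d_k=4^kh_{k-1}^2,\qquad \gamma=\gamma_k=4^{-k}h_k^{-1}.$$
We fix $r_k\geq 8^{k+1}h_k^3$ and an outcome of the $\omega_j$ for which the conclusions of Lemma \ref{random} and
Proposition \ref{step} hold.
The resulting objects are denoted by $H_k$, $u_k$, $p_k$, $C_k$, $w_k$, and we set $h_{k+1}=r_kH_k$.
Note that
\begin{equation}\label{growth}
d_k\leq 2^{-k}h_k,\qquad h_kr_k^{-1/3}\leq 2^{-k},\qquad k\geq 2.
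\end{equation}

The sets $a+[0,h_k)$, $a\in C_k$, are disjoint subsets of $[0,h_{k+1})$, and the product of the ratios
$h_{k+1}/(r_kh_k)=1+d_k/h_k$ converges.
Therefore cutting and stacking (see \cite{F97}) gives an invertible measure-preserving transformation $T$ of a non-atomic standard
probability space $(X,\mu)$, and sets $B_k\subset X$, $k\geq 1$, with the following properties.
The levels $T^sB_k$, $0\leq s<h_k$, of the $k$-th tower are disjoint, and
\begin{equation}\label{cut}
B_k=\bigsqcup_{a\in C_k}T^aB_{k+1}.
\end{equation}
The towers increase to $X$, and every measurable set is approximated by unions of levels of the $k$-th tower as $k\to\infty$.
For the rest of the paper, $T$ denotes this rank one transformation.

For $k\leq l$, we write $C_{k,l}=C_k+\cdots+C_{l-1}$ and
$$D_{k,l}=1_{C_{k,l}}=1_{C_k}*\cdots*1_{C_{l-1}},\qquad W_{k,l}=w_k*\cdots*w_{l-1},$$
where $C_{k,k}=\{0\}$ and an empty convolution is $\delta_0$.
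Both functions are supported in $[0,h_l-h_k]$.
The set $C_{k,l}$ is $h_k$-separated, $B_k$ is the union of the levels $T^aB_l$ with $a\in C_{k,l}$, and
\begin{equation}\label{count}
|C_{k,l}|=r_k\cdots r_{l-1}=\frac{\mu(B_k)}{\mu(B_l)}\leq h_l.
\end{equation}

That random spacers give mixing is Ornstein's theorem \cite{O72}.
We include the short proof for our parameters.

\begin{lemma}\label{mixing} The transformation $T$ is mixing.
\end{lemma}

\begin{proof} Let $K\geq 2$ and $f=\sum_{s=0}^{h_K-1}\xi(s)1_{T^sB_K}$ with $\sum_s\xi(s)=0$.
These functions are dense among the real $L^2$-functions of mean zero, and so it is enough to show
$\langle f,f\circ T^{-t}\rangle\to 0$ as $|t|\to\infty$.
For $l\geq K$, the values of $f$ on the levels of the $l$-th tower are given by $\xi_l=\xi*D_{K,l}$.
Hence the finitely supported functions $a_l=\mu(B_l)\,\xi_l*\check{\xi}_l$ converge pointwise to
$t\mapsto\langle f,f\circ T^{-t}\rangle$, and it suffices to prove that they converge uniformly.

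We have $a_{l+1}=r_l^{-1}a_l*1_{C_l}*1_{-C_l}$.
The function $r_l^{-1}p_l*\check{p}_l-\delta_0$ is supported in $H_l\Z$ and has values in $[0,1]$,
while $a_l*u_l*\check{u}_l$ is supported in $(-H_l,H_l)$.
So Lemma \ref{random} (2) gives
$$\|a_{l+1}-a_l\|_\infty\leq 2\|a_l*u_l*\check{u}_l\|_\infty+r_l^{-1/3}\|a_l\|_1.$$
An interval cuts at most two of the copies of $\xi$ in $\xi_l$, and hence $\|\xi_l*u_l\|_\infty\leq 2\|\xi\|_1/d_l$.
Since $\mu(B_l)H_l\leq 2$, it follows that
$$\|a_l*u_l*\check{u}_l\|_\infty\leq \mu(B_l)\|\xi_l*u_l\|_2^2\leq 8\|\xi\|_1^2/d_l^2.$$
Also $\|a_l\|_1\leq 2h_l\|f\|_2^2$.
By (\ref{growth}), the series $\sum_l\|a_{l+1}-a_l\|_\infty$ converges.
\end{proof}

\section{The AT rank}
Let $G$ be $\Z$ or $\R$.
A non-singular action of $G$ on a standard measure space $(Y,\nu)$ induces an isometric action $g\mapsto t\cdot g$ on
$L^1(Y,\nu)$, by pushing forward the measure $g\nu$.
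For $\lambda\in L^1(G)$, we write $\lambda*g=\int_G\lambda(t)\,t\cdot g\,dt$.
For an invertible measure-preserving transformation $S$, this reads $\lambda*g=\sum_t\lambda(t)\,g\circ S^{-t}$.

\begin{definition}[\cite{CW85}, \cite{GH08}]
The action is AT($n$) if for any $\varepsilon>0$ and any finitely many $f_i\in L^1(Y,\nu)_+$, there exist
$g_1,\ldots,g_n\in L^1(Y,\nu)_+$ and $\lambda_{ij}\in L^1(G)_+$ such that
$$\Big\|f_i-\sum_{j=1}^n\lambda_{ij}*g_j\Big\|_1<\varepsilon\quad\text{for all }i.$$
The AT rank of the action, denoted by $\rk$, is the least such $n$, or $\infty$ if there is none.
\end{definition}

By an ergodic extension of $T$ we mean an ergodic invertible measure-preserving transformation $S$ of a standard probability
space $(Y,\nu)$, together with a measure-preserving map $\pi:Y\to X$ satisfying $\pi\circ S=T\circ \pi$.
By Rokhlin's skew product theorem (see \cite[Chapter 3]{Gl03}), we may identify $(Y,\nu)$ with the product of $(X,\mu)$ and a
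probability space that is either non-atomic, or finite with the uniform measure, so that $\pi$ is the first projection.
The degree of the extension is $\infty$ in the first case, and the number of points in a fiber in the second.

\begin{theorem}\label{main} The AT rank of every ergodic extension of $T$ is at least the degree of the extension.
\end{theorem}

The proof has three parts.
We compare $D_{k,l}$ with $W_{k,l}$, then iterate Proposition \ref{step} along the factors of $W_{k,l}$, and finally
test an AT($m$) approximation against the resulting inequality.

\begin{lemma}\label{compare} Let $1\leq k\leq l$.
Then $\|W_{k,l}-D_{k,l}\|_\infty\leq 2^{1-k}$, and the sum of $|W_{k,l}|$ over any $h_k$ consecutive integers is at most $3$.
\end{lemma}

\begin{proof} We may assume $k<l$.
For $k\leq j<l$, we set
$$V_j=W_{k,j}*D_{j,l}-W_{k,j+1}*D_{j+1,l}=(W_{k,j}*u_j)*(p_j*D_{j+1,l}),$$
so that $W_{k,l}=D_{k,l}-\sum_{j=k}^{l-1}V_j$.
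The function $W_{k,j}*u_j$ is supported in $[0,H_j)$, and $p_j*D_{j+1,l}$ is the indicator function of an $H_j$-separated set.
Thus $V_j$ is a sum of disjointly supported translates of $W_{k,j}*u_j$.

For $j=k$, these are translates of $u_k$, and an interval of length $h_k$ meets at most one of them.
So $\|V_k\|_\infty=1/d_k\leq 2^{-k}$, and the sum of $V_k$ over such an interval is at most one.
The sum of $D_{k,l}$ over it is also at most one.

Let $j>k$.
Each summand in the definition of $w_{j-1}$ has total sum zero, and its sum over any set has modulus at most one.
An interval cuts at most two summands, and hence $\|w_{j-1}*u_j\|_\infty\leq 2/d_j$.
Using $\|w_i\|_1\leq 2r_i$ and (\ref{count}), we get
$$\|V_j\|_\infty\leq \|W_{k,j-1}\|_1\|w_{j-1}*u_j\|_\infty\leq \frac{2^jh_{j-1}}{d_j}=\frac{2^{-j}}{h_{j-1}}\leq \frac{2^{-j}}{h_k}.$$
Therefore $\sum_{j>k}\|V_j\|_\infty\leq 2^{-k}/h_k$, and both assertions follow.
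\end{proof}

We write $x_+=\max\{x,0\}$.

\begin{proposition}\label{Bessel} For every $\eta>0$ there is a set $B\subset X$ with $\mu(B)>0$ such that
$$\int_X\big(|c*1_B|-\eta\|c\|_1\big)_+^2\,d\mu\leq (1+\eta)\mu(B)\|c\|_2^2$$
for every finitely supported $c:\Z\to\R$.
\end{proposition}

\begin{proof} We choose $K$ with $26\cdot 2^{-K}\leq \eta$ and $\prod_{k\geq K}(1+\gamma_k)\leq 1+\eta$, and put $B=B_K$.
Starting from $y_K=c$, we use Proposition \ref{step} to write
$$y_k*w_k=y_{k+1}+e_k,\qquad k\geq K.$$
For $l>K$, we then have
\begin{equation}\label{expansion}
c*W_{K,l}=y_l+\sum_{k=K}^{l-1}e_k*W_{k+1,l},
\end{equation}
and by (\ref{count}),
\begin{equation}\label{L2}
\mu(B_l)\|y_l\|_2^2\leq (1+\eta)\mu(B)\|c\|_2^2.
\end{equation}

Let $v_k=|w_K|*\cdots*|w_{k-1}|$.
Then $|y_k|\leq |c|*v_k$, the support of $v_k$ lies in $[0,h_k)$, and $\|v_k\|_1\leq 2^kh_k$.
With $R=h_{k+1}$, this gives
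$$|e_k|\leq \gamma_k\,|c|*v_k*1_{[-R,2R)}\leq 2^{-k}\,|c|*1_{[-R,3R)}.$$
By Lemma \ref{compare} we have $1_{[-R,3R)}*|W_{k+1,l}|\leq 12$, and so
$\|e_k*W_{k+1,l}\|_\infty\leq 12\cdot 2^{-k}\|c\|_1$.
Combining this with (\ref{expansion}) and the first assertion of Lemma \ref{compare}, we obtain
\begin{equation}\label{Linfty}
\|c*D_{K,l}-y_l\|_\infty\leq (24+2)2^{-K}\|c\|_1\leq \eta\|c\|_1.
\end{equation}

Let $X_l$ be the union of those levels $T^sB_l$ of the $l$-th tower for which $s-t\in [0,h_l)$ whenever $c(t)\neq 0$.
On such a level the function $c*1_B$ takes the value $c*D_{K,l}(s)$.
Hence (\ref{Linfty}) and (\ref{L2}) give
$$\int_{X_l}\big(|c*1_B|-\eta\|c\|_1\big)_+^2\,d\mu\leq \mu(B_l)\|y_l\|_2^2\leq (1+\eta)\mu(B)\|c\|_2^2.$$
The integrand is bounded and $\mu(X_l)\to 1$, and the proof is complete.
\end{proof}

Approximate transitivity gives information only in $L^1$.
The next lemma supplies the $L^2$-bounds that we need, at little cost in mass.

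\begin{lemma}\label{truncation} Let $S$ be an invertible measure-preserving transformation of $(Y,\nu)$.
Let $\lambda\in \ell^1(\Z)_+$ and $g\in L^1(Y,\nu)_+$ be non-zero, and assume $\int_Y(\lambda*g-1)_+d\nu\leq \varepsilon$.
Then there is $a>0$ such that $\lambda'=\min\{\lambda,a\}$ and $g'=\min\{g,1/a\}$ satisfy
$$\|\lambda'\|_2^2\|g'\|_2^2\leq \|\lambda'\|_1\|g'\|_1,\qquad
\sqrt{\|\lambda'\|_1\|g'\|_1}\geq \sqrt{\|\lambda\|_1\|g\|_1}-\sqrt{\varepsilon}.$$
\end{lemma}

\begin{proof} The first inequality holds for every $a$.
As $a$ runs from $0$ to $\infty$, the ratio $\|(\lambda-a)_+\|_1/\|\lambda\|_1$ moves continuously from 1 to 0, and
$\|(g-1/a)_+\|_1/\|g\|_1$ moves continuously from 0 to 1.
We choose $a$ where they have a common value $\tau$.
For non-negative numbers we have $(x-a)_+(y-1/a)_+\leq (xy-1)_+$ and $\sum_t(x_t-1)_+\leq (\sum_tx_t-1)_+$.
Since $\nu$ is invariant,
$$\tau^2\|\lambda\|_1\|g\|_1\leq \sum_{t\in\Z}\int_Y\big(\lambda(t)\,g\circ S^{-t}-1\big)_+d\nu
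\leq \int_Y(\lambda*g-1)_+d\nu\leq \varepsilon.$$
Now the second inequality follows from $\|\lambda'\|_1\|g'\|_1=(1-\tau)^2\|\lambda\|_1\|g\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(Y,\nu,S)$ be an ergodic extension of $T$ with property AT($m$).
Let $n$ be its degree if this is finite, and an arbitrary natural number otherwise.
We have to show $m\geq n$.
There is a partition $Q_1,\ldots,Q_n$ of $Y$ with $E(1_{Q_i}|\pi)=1/n$, where $E(\cdot|\pi)$ denotes the conditional expectation
given $\pi$.
Fix $0<\eta<1$, take $B$ as in Proposition \ref{Bessel}, and let $f_i$ be the indicator function of $Q_i\cap\pi^{-1}(B)$.

Let $0<\varepsilon<\mu(B)/(m+1)$.
There are $g_1,\ldots,g_m\in L^1(Y,\nu)_+$ and finitely supported $\lambda_{ij}\geq 0$ with
$$\sum_{i=1}^n\Big\|f_i-\sum_{j=1}^m\lambda_{ij}*g_j\Big\|_1<\varepsilon.$$
Then $\sum_{i,j}\|\lambda_{ij}\|_1\|g_j\|_1>\mu(B)-\varepsilon$.
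Hence there is an index $j$ such that $g=g_j$, $\lambda_i=\lambda_{ij}$, and $\lambda=\sum_i\lambda_i$ satisfy
$\|\lambda\|_1\|g\|_1>(\mu(B)-\varepsilon)/m$.
The terms belonging to the other indices are positive, and so
\begin{equation}\label{defect}
\sum_{i=1}^n\int_Y(\lambda_i*g-f_i)_+d\nu<\varepsilon.
\end{equation}
Since $\sum_if_i\leq 1$, Lemma \ref{truncation} applies.
Let $\lambda'$ and $g'$ be as in that lemma, and put $\kappa=\|\lambda'\|_1\|g'\|_1$.
Then
\begin{equation}\label{kappa}
\|\lambda'\|_2\|g'\|_2\leq \sqrt{\kappa},\qquad
\sqrt{\kappa}\geq \sqrt{\frac{\mu(B)-\varepsilon}{m}}-\sqrt{\varepsilon}>0.
\end{equation}
We write $\lambda'=\sum_i\lambda'_i$ with $0\leq \lambda_i'\leq \lambda_i$, and set
$$Z=\sum_{i=1}^n\sum_{t\in\Z}\lambda'_i(t)\,f_i\circ S^t,\qquad
Z_0=\sum_{t\in\Z}\lambda'(t)\,1_B\circ T^t\circ\pi.$$

The functions $\lambda_i'*g'$ have total integral $\kappa$, and $(\lambda_i'*g')(1-f_i)\leq (\lambda_i*g-f_i)_+$.
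So (\ref{defect}) gives the lower bound
\begin{equation}\label{lower}
\int_Yg'Z\,d\nu=\sum_{i=1}^n\int_Y(\lambda'_i*g')f_i\,d\nu\geq \kappa-\varepsilon.
\end{equation}

For an upper bound, note that $0\leq Z\leq Z_0$, and that $E(Z|\pi)=Z_0/n$ because $E(\cdot|\pi)$ commutes with $S$.
The function $\Phi(z)=(z-\eta\|\lambda'\|_1)_+^2$ is convex and vanishes at zero.
Hence $\Phi(Z)\leq (Z/Z_0)\Phi(Z_0)$, where we read $0/0$ as $0$.
Taking the conditional expectation and applying Proposition \ref{Bessel} to the reflection of $\lambda'$, we get
$$\int_Y\Phi(Z)\,d\nu\leq \frac{1}{n}\int_Y\Phi(Z_0)\,d\nu\leq \frac{(1+\eta)\mu(B)}{n}\|\lambda'\|_2^2.$$
Since $Z\leq \eta\|\lambda'\|_1+\Phi(Z)^{1/2}$, the Cauchy-Schwarz inequality and (\ref{kappa}) give
\begin{equation}\label{upper}
\int_Yg'Z\,d\nu\leq \eta\kappa+\sqrt{\frac{(1+\eta)\mu(B)\kappa}{n}}.
\end{equation}

From (\ref{lower}) and (\ref{upper}) we obtain
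$$(1-\eta)\sqrt{\kappa}-\frac{\varepsilon}{\sqrt{\kappa}}\leq \sqrt{\frac{(1+\eta)\mu(B)}{n}}.$$
The left-hand side increases with $\kappa$.
We insert the lower bound (\ref{kappa}) and let $\varepsilon\to 0$, keeping $\eta$ and $B$ fixed.
This yields $(1-\eta)^2n\leq (1+\eta)m$.
As $\eta$ is arbitrary, $n\leq m$.
\end{proof}

Let $\rho_n$ be the rotation $j\mapsto j+1$ of $\Z/n\Z$.

\begin{cor}\label{powers} For every $n\in\N$,
$$\rk(T^n)=\rk(T\times\rho_n)=n.$$
In particular, for every $n\in\N$ there is a mixing probability-preserving transformation that is AT($n+1$) but not AT($n$).
\end{cor}

\begin{proof} Finitely many functions in $L^1(X,\mu)_+$ can be approximated by positive combinations of the indicator functions of
the levels of one tower, say the $l$-th.
Each of these levels is the image of one of $B_l,TB_l,\ldots,T^{n-1}B_l$ under a power of $T^n$.
Thus $\rk(T^n)\leq n$.

The transformation $(T\times\rho_n)^n$ acts on $X\times\{0\}$ as $T^n$, and every positive integrable function on
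$X\times\Z/n\Z$ has the form $\sum_{j=0}^{n-1}\delta_j*f_j$ with $f_j\geq 0$ supported on $X\times\{0\}$.
Thus $\rk(T\times\rho_n)\leq \rk(T^n)$.

Finally, $T\times\rho_n$ is ergodic by Lemma \ref{mixing}, and Theorem \ref{main} gives $\rk(T\times\rho_n)\geq n$.
\end{proof}

\begin{cor}\label{products} No proper ergodic extension of $T$ is AT.
If $S$ is an ergodic invertible measure-preserving transformation of a non-atomic standard probability space, for example
$T$ itself or an odometer, then $T\times S$ is ergodic and is not AT($n$) for any $n$.
\end{cor}

\begin{proof} A proper extension has degree at least two.
The product $T\times S$ is ergodic by Lemma \ref{mixing}, and it has infinite degree over $T$.
\end{proof}

\begin{remark} The proofs use Lemma \ref{random} only for large $k$, and the heights $h_k$ do not depend on the outcome of the
random spacers.
If the $r_k$ grow so fast that the probabilities of failure are summable, the results of this section therefore hold for
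almost every choice of the spacers.
\end{remark}

King \cite{Ki86} showed that the $n$-th power of any mixing rank one transformation has rank $n$.
The AT rank is bounded above by the funny rank, which is bounded above by the rank (see \cite{F97} for these notions).
So Corollary \ref{powers} shows that $T^n$ has funny rank $n$ as well.

\begin{problem} Does Theorem \ref{main} hold for every mixing rank one transformation?
\end{problem}

\section{The width of injective factors}
All von Neumann algebras in this section have separable preduals, and $\cZ(A)$ denotes the center of $A$.

\begin{definition} Let $\varphi$ be a faithful normal state of a von Neumann algebra $M$.
A martingale for $(M,\varphi)$ is an increasing sequence of finite dimensional unital $*$-subalgebras $A_l$ that generate $M$ and
are globally invariant under the modular group $\sigma^\varphi$.
We define $\wid(M)$ to be the least $n$ such that, for some $\varphi$, there is a martingale with $\dim\cZ(A_l)\leq n$ for all $l$.
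If there is no such $n$, we put $\wid(M)=\infty$.
\end{definition}

By Takesaki's theorem \cite{T72}, the invariance of $A_l$ is equivalent to the existence of a $\varphi$-preserving conditional
expectation $E_l:M\to A_l$.
If every $A_l$ is a factor, this says that $\varphi$ is a product state.
Thus the type III factors of width one are exactly the type III Araki-Woods factors.

A martingale allows us to describe the flow of weights by bounded harmonic sequences, that is, as a tail boundary.
This description is due to Connes-Woods \cite{CW89}.
For our examples we use it in the periodic form employed by Izumi \cite[Section 3]{I18}.

Let $(A_l)$ be a martingale for $(M,\varphi)$.
Let $G=\R$, or let $G=\R/t_0\Z$ where $t_0>0$ and $\sigma^\varphi_{t_0}=\mathrm{id}$.
We put $\tM=M\rtimes_{\sigma^\varphi}G\subset M\otimes B(L^2(G))$ and $\tA_l=A_l\rtimes_{\sigma^\varphi}G$.
Since $E_l$ commutes with $\sigma^\varphi$, the map $E_l\otimes\mathrm{id}$ restricts to a normal conditional expectation
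$\tE_l:\tM\to\tA_l$, which commutes with the dual action.

\begin{lemma}\label{harmonic} We have $\|\psi\circ\tE_l-\psi\|\to 0$ for every $\psi\in\tM_*$.
The map $z\mapsto (\tE_l(z))_l$ is a unital order isomorphism from $\cZ(\tM)$ onto the space of bounded sequences
$z_l\in\cZ(\tA_l)$ satisfying $\tE_l(z_{l+1})=z_l$.
\end{lemma}

\begin{proof} The functionals $\varphi(a\,\cdot)$ with $a\in\bigcup_lA_l$ are dense in $M_*$, and each is invariant under $E_l$ for
large $l$.
The first assertion follows, because every normal functional on $\tM$ extends to $M\otimes B(L^2(G))$, where it is a norm limit of
sums of product functionals.

If $z$ is central, then $\tE_l(z)$ is central in $\tA_l$ by the bimodule property.
Since $\tE_l(z)\to z$ in the weak$*$ topology, the map is injective, and $z\geq 0$ if and only if all $\tE_l(z)\geq 0$.
Given a sequence $(z_l)$ as in the statement, any weak$*$ cluster point $z$ commutes with every $\tA_l$ and satisfies $\tE_l(z)=z_l$.
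\end{proof}

For $G=\R$, the dual action on $\cZ(\tM)$ is the flow of weights of $M$.

\begin{proposition}\label{widthAT} If $\wid(M)\leq n$, then the flow of weights of $M$ is AT($n$).
\end{proposition}

\begin{proof} Take a martingale with $n_l=\dim\cZ(A_l)\leq n$, and let $G=\R$.
On $A_l$, the modular group is implemented by a one-parameter unitary group in $A_l$.
Hence $\cZ(\tA_l)$ is $L^\infty(\R\times\{1,\ldots,n_l\})$, and the dual action on it is translation.
This action is AT($n_l$), as one sees by placing a member of an approximate identity on each copy of $\R$.

The map $\xi\mapsto \xi\circ\tE_l$ from $\cZ(\tA_l)_*$ to $\cZ(\tM)_*$ is an equivariant positive contraction.
It is therefore enough to approximate finitely many given positive elements of $\cZ(\tM)_*$ by images of positive
elements of $\cZ(\tA_l)_*$, for a single $l$.
To do so, we extend them to positive normal functionals on $\tM$, restrict these to $\cZ(\tA_l)$ for a large $l$, and use the first
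assertion of Lemma \ref{harmonic}.
\end{proof}

We also have to pass from a suspension flow to its base.
For $n=1$ this is done in \cite{CW85}.

\begin{lemma}\label{suspension} Let $S$ be an invertible measure-preserving transformation of $(Y,\nu)$.
If the suspension flow over $S$ with a constant ceiling function is AT($n$), then so is $S$.
\end{lemma}

\begin{proof} After rescaling time, the ceiling is one.
We regard an integrable function on the flow space as a family $g=(g_s)_{s\in\R}$ in $L^1(Y,\nu)$ with $g_{s+1}=g_s\circ S$.
Its norm is $\int_0^1\|g_s\|_1ds$, and $(t\cdot g)_s=g_{s-t}$.
The map $\Pi(g)=\int_{-1/2}^{1/2}g_s\,ds$ is a positive contraction into $L^1(Y,\nu)$, and
$\Pi(k\cdot g)=\delta_k*\Pi(g)$ for $k\in\Z$.

Let $g\geq 0$.
For $t\in\R$, let $J_t\subset\R/\Z$ be the closed arc with center $-t$ and radius $1/8$, and let $\Delta_g(t)$ be the integral of
$\|g_s\|_1$ over the complement of $J_t$.
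Choose a point $t_g$ at which the continuous periodic function $\Delta_g$ is minimal, and put $k_g(t)=\lfloor t-t_g+1/2\rfloor$.
We claim that
\begin{equation}\label{round}
\|\Pi(t\cdot g)-\delta_{k_g(t)}*\Pi(t_g\cdot g)\|_1\leq 4\Delta_g(t).
\end{equation}
With $t'=t_g+k_g(t)$, we have $|t-t'|\leq 1/2$, and the left-hand side is $\|\Pi(t\cdot g)-\Pi(t'\cdot g)\|_1$.
If $|t-t'|>1/4$, then $J_t$ and $J_{t'}$ are disjoint, so that $\|g\|_1\leq \Delta_g(t)+\Delta_g(t')\leq 2\Delta_g(t)$, and
(\ref{round}) follows.
If $|t-t'|\leq 1/4$, we note that $\Pi(t\cdot g)$ and $\Pi(t'\cdot g)$ are the integrals of $g_s$ over the unit intervals centered at
$-t$ and $-t'$.
Their symmetric difference consists of two intervals of length at most $1/4$ whose images in $\R/\Z$ avoid $J_t$, and so
the left-hand side is at most $2\Delta_g(t)$.

Given finitely many $f_i\in L^1(Y,\nu)_+$, define $F_i$ by $(F_i)_s=4f_i$ for $|s|\leq 1/8$ and $(F_i)_s=0$ for $1/8<|s|\leq 1/2$.
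Then $\Pi(F_i)=f_i$.
Choose positive $g^1,\ldots,g^n$ and $\lambda_{ij}$ with $\|F_i-\sum_j\lambda_{ij}*g^j\|_1<\varepsilon$.
Integrating over $1/8<|s|\leq 1/2$, we get
$$\sum_{j=1}^n\int_\R\lambda_{ij}(t)\Delta_{g^j}(t)\,dt<\varepsilon.$$
Let $\lambda'_{ij}\in\ell^1(\Z)_+$ be the image of the measure $\lambda_{ij}(t)dt$ under $k_{g^j}$.
By (\ref{round}), we have $\|f_i-\sum_j\lambda'_{ij}*\Pi(t_{g^j}\cdot g^j)\|_1<5\varepsilon$.
\end{proof}

\begin{example}\label{AW} Let $C_k$ be the sets that define $T$.
Let $\mathcal{H}_k=\bigoplus_{a\in C_k}\C^{2^a}$, let $e_{k,a}$ be the projection onto the summand indexed by $a$, and let
$\varphi_k$ be the state of $B(\mathcal{H}_k)$ with density matrix
$$\frac{1}{r_k}\sum_{a\in C_k}2^{-a}e_{k,a}.$$
Thus $\varphi_k(e_{k,a})=1/r_k$.
We consider the Araki-Woods factor
$$(N,\varphi)=\bigotimes_{k=1}^\infty(B(\mathcal{H}_k),\varphi_k).$$
Put $N_l=\bigotimes_{k<l}B(\mathcal{H}_k)$ and $\Lambda_l=\sum_{k<l}\sum_{a\in C_k}a\,e_{k,a}\in N_l$.
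The spectrum of $\Lambda_l$ is $C_{1,l}$, and $\sigma^\varphi_t=\Ad 2^{-it\Lambda_l}$ on $N_l$.
In particular $\sigma^\varphi_{t_0}=\mathrm{id}$ for $t_0=2\pi/\log 2$.
For $n\in\N$, we let
$$M_n=\{x\in N;\;\sigma^\varphi_{t_0/n}(x)=x\}.$$
\end{example}

\begin{theorem}\label{factor} For every $n\in\N$, the algebra $M_n$ of Example \ref{AW} is an injective factor of type III$_0$
and has index $n$ in $N$.
Its flow of weights is the suspension flow over $T\times\rho_n$ with constant ceiling $\log 2$.
This flow has AT rank $n$, and $\wid(M_n)=n$.
\end{theorem}

\begin{proof} Put $M=M_n$ and $A_l=M\cap N_l$.
The modular group of $\varphi|_M$ is the restriction of $\sigma^\varphi$.
Averaging over the powers of $\sigma^\varphi_{t_0/n}$ shows that the $A_l$ generate $M$.
So they form a martingale, and $M$ is injective.
The algebra $A_l$ is the commutant of $\exp(2\pi i\Lambda_l/n)$ in $N_l$.
It has one simple summand for each residue class modulo $n$ that meets $C_{1,l}$, and hence $\wid(M)\leq n$.

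We check that $C_{1,l}$ meets every residue class when $l$ is large.
Given $k$, Lemma \ref{mixing} provides $t\equiv 1 \pmod n$ with $\mu(B_k\cap T^tB_k)>0$.
For large $k'$, the set $C_{k,k'}$ then contains two points with difference $t$.
Adding such sets over $n-1$ consecutive ranges of indices, we obtain all residue classes, and further summands preserve this property.
We discard finitely many $A_l$ and assume that it holds for all $l$ under consideration.

Let $G=\R/t_0\Z$.
We write the canonical unitaries in $\tM$ as $2^{-it\Theta}$, where $\Theta$ is self-adjoint with spectrum $\Z$.
The dual action is generated by the automorphism $\theta$ that fixes $M$ and sends $\Theta$ to $\Theta+1$.
For a state whose modular group has period $t_0$, the flow of weights is the suspension flow with constant ceiling $2\pi/t_0$ over
the transformation $S$ determined by $\theta(f)=f\circ S^{-1}$ on $\cZ(\tM)$ (see \cite[Section 10]{T73} and \cite[Section 3]{I18}).
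We show that $S$ is isomorphic to $T\times\rho_n$.

The operator $\Lambda_l$ belongs to $A_l$ and commutes with $\Theta$.
Since $2^{-it\Lambda_l}$ implements the action of $G$ on $A_l$, we have $\tA_l=A_l\otimes\ell^\infty(\Z)$, where the second factor
consists of the bounded functions of $\Lambda_l-\Theta$.
The center of $A_l$ consists of the functions of $\Lambda_l$ modulo $n$.
It follows that
$$\ell^\infty(\Z\times\Z/n\Z)\ni\zeta\mapsto \zeta(\Lambda_l-\Theta,\,-\Theta\bmod n)\in\cZ(\tA_l)$$
is an isomorphism.
Under it, $\theta$ becomes $(\theta\zeta)(s,j)=\zeta(s-1,j-1)$.
Moreover
$$\zeta(\Lambda_{l+1}-\Theta,\,-\Theta\bmod n)=\sum_{a\in C_l}e_{l,a}\,\zeta(\Lambda_l-\Theta+a,\,-\Theta\bmod n),$$
and $\tE_l(e_{l,a})=1/r_l$.
Thus Lemma \ref{harmonic} identifies $\cZ(\tM)$ with the space of uniformly bounded sequences $(\zeta_l)$ satisfying
\begin{equation}\label{walk}
\zeta_l(s,j)=\frac{1}{r_l}\sum_{a\in C_l}\zeta_{l+1}(s+a,j),\qquad s\in\Z,\ j\in\Z/n\Z.
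\end{equation}

For $F\in L^\infty(X\times\Z/n\Z)$, let $\zeta^F_l(s,j)$ be the average of $F$ over $T^sB_l\times\{j\}$.
By (\ref{cut}), this sequence satisfies (\ref{walk}).
The map $F\mapsto(\zeta^F_l)$ is unital and positive, and it carries $F\circ(T\times\rho_n)^{-1}$ to $(\theta\zeta^F_l)$.
It is injective because the indicator functions of the levels span a dense subspace of $L^1(X,\mu)$.
Conversely, let $(\zeta_l)$ satisfy (\ref{walk}) and $|\zeta_l|\leq 1$, and put
$$F_k=\sum_{j\in\Z/n\Z}\sum_{s=0}^{h_k-1}\zeta_k(s,j)1_{T^sB_k\times\{j\}}.$$
Fix $l$, $j$ and $s\in\Z$.
For $k>l$, the set $T^sB_l$ is the disjoint union of the sets $T^{s+a}B_k$, $a\in C_{l,k}$, and $s+a\in[0,h_k)$ for all but at most
$|s|$ values of $a$.
By (\ref{walk}), the average of $F_k$ over $T^sB_l\times\{j\}$ therefore differs from $\zeta_l(s,j)$ by at most $2|s|/|C_{l,k}|$,
which tends to zero.
Hence any weak$*$ cluster point $F$ of $(F_k)$ satisfies $\zeta^F_l=\zeta_l$ for all $l$, and $F\geq 0$ if all $\zeta_l\geq 0$.

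We have obtained an equivariant unital order isomorphism between $L^\infty(X\times\Z/n\Z)$ and $\cZ(\tM)$.
Such a map between abelian von Neumann algebras is a $*$-isomorphism, and so the flow of weights is as stated.
Since $T\times\rho_n$ is ergodic on a non-atomic space, the flow is ergodic and not transitive.
Thus $M$ is a factor of type III$_0$.
Corollary \ref{powers}, Lemma \ref{suspension} and Proposition \ref{widthAT} now give
$$n=\rk(T\times\rho_n)\leq \rk(\text{flow of weights of }M)\leq \wid(M)\leq n.$$

Finally, suppose $\sigma^\varphi_{jt_0/n}=\Ad v$ for an integer $j$ and a unitary $v\in N$.
As $\Ad v$ preserves $\varphi$, the unitary $v$ is fixed by $\sigma^\varphi$.
So $v$ belongs to $M$ and commutes with $M$, and it is a scalar.
Since the spectrum of $\Lambda_l$ meets every residue class, $n$ divides $j$.
Hence $M$ is the fixed point algebra of an outer action of $\Z/n\Z$, and it has index $n$ in $N$.
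\end{proof}

\begin{remark} A Markov measure of full support on a Bratteli diagram gives a martingale for the von Neumann algebra of its
tail equivalence relation, with one simple summand for each vertex of a level.
The factor $M_n$ arises in this way from the diagram with vertices in $\Z/n\Z$ that has, at the $k$-th step, $2^a$ edges of probability
$2^{-a}/r_k$ from $j$ to $j+a$ for each $a\in C_k$.
By Theorem \ref{factor}, its tail relation is not orbit equivalent to that of any Markov measure on a diagram with fewer than $n$
vertices at each level.
Markov odometers that are not orbit equivalent to product odometers, which is the case of a single vertex, were constructed by
Dooley-Hamachi \cite{DH03}.
\end{remark}

\end{document}
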